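\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\Tor{\operatorname{Tor}}
\def\Sym{\operatorname{Sym}}
\def\spec{\operatorname{Spec}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\ZZ{\mathbb{Z}}
\def\Ocal{\mathcal{O}}
\def\Lcal{\mathcal{L}}
\def\Kcal{\mathcal{K}}
\def\GL{(\mathsf{GL})}

\begin{document}
\title{The Govorov--Lazard property for flat algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13B40, 13C11, 13F05, 13F40, 14B25}

\begin{abstract}
We show that every flat algebra over a commutative coherent ring is a direct limit of flat finitely presented algebras if and only if the ring is semihereditary. Among noetherian rings, this singles out the finite products of fields and Dedekind domains. We also construct a faithfully flat noetherian algebra which is not such a direct limit, over the polynomial ring in four variables over any field and over the polynomial ring in three variables over the integers. Consequently, Popescu's desingularization theorem has no analog for flat homomorphisms of noetherian rings, even if the source is regular and excellent. The earlier examples of Gabber and of Bhatt have a non-excellent source and a non-noetherian target, respectively.
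\end{abstract}
\maketitle

\section*{Introduction}
Many arguments in commutative algebra reduce a statement about a large object to one about finitely presented objects of the same kind. For flat modules, the reduction is provided by the theorem of Govorov \cite{Gov65} and Lazard \cite{Laz69}, which identifies them with the direct limits of free modules of finite rank. For algebras, the central result is due to Popescu \cite{Pop86}: if $A \to B$ is a flat homomorphism of noetherian rings with geometrically regular fibres, then $B$ is a direct limit of smooth $A$-algebras. Both theorems lead to the question of whether a flat algebra is a direct limit of flat finitely presented algebras. We call an algebra with such a presentation \textit{finitely approximable}.

Over a Dedekind domain the answer is positive, because subalgebras of flat algebras are flat. In general it is negative. Gabber \cite{Gab96} proved that the completion of a one-dimensional non-excellent local domain of residue characteristic zero is not finitely approximable. Bhatt \cite{Bha} found an example with an excellent source: the absolute integral closure of $\mathbb{F}_p[x_1,\ldots,x_n]$, which is flat by a theorem of Hochster and Huneke, is not finitely approximable for $n \geq 3$. See also \cite[Tag 0ATE]{SP}.

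These examples leave two problems open. The first is to determine the rings over which the Govorov--Lazard theorem does hold for algebras. Neither example applies to an artinian ring, to a singular algebraic curve, or to a regular ring of dimension two. The second is to decide whether the flat analog of Popescu's theorem holds over an excellent base, that is, whether every flat \textit{noetherian} algebra over an excellent ring is finitely approximable. Gabber's example depends on the source being non-excellent, and the target in Bhatt's example is not noetherian.

We solve the first problem for all noetherian rings, and in fact for all coherent ones.

\begin{thmx}[Theorem \ref{classification}]\label{ThmA}
The following are equivalent for a commutative coherent ring $A$:
\begin{enumerate}
    \item[(i)] Every flat $A$-algebra is a direct limit of flat finitely presented $A$-algebras.
    \item[(ii)] $A$ is semihereditary.
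\end{enumerate}
In particular, a noetherian ring satisfies (i) if and only if it is a finite product of fields and Dedekind domains.
\end{thmx}

Thus (i) fails already for $k[\varepsilon]/(\varepsilon^2)$, for $k[x,y]$, and for $\ZZ[x]$, where $k$ is any field. The algebras which witness this are explicit trivial extensions, and they are not noetherian. A different construction answers the second problem in the negative, in every characteristic.

\begin{thmx}[Proposition \ref{B-properties}, Theorem \ref{counterexample}]\label{ThmB}
Let $A$ be a polynomial ring in $n \geq 4$ variables over a field, or in $n \geq 3$ variables over $\ZZ$. Then there is a faithfully flat $A$-algebra $B$ such that:
\begin{enumerate}
    \item $B$ is a noetherian Cohen--Macaulay unique factorization domain.
    \item $B$ is not a direct limit of flat $A$-algebras of finite type.
\end{enumerate}
\end{thmx}

The obstruction in Theorem \ref{ThmB} is of Lefschetz type. For a prime element $t$ of $A$, the ring $B/tB$ is a Veronese singularity, whereas $B[1/t]$ is a polynomial ring over $A[1/t]$. Flatness forces a torsion line bundle on the Veronese singularity to lift, together with enough sections, to the $t$-adic completion of any flat approximation of $B$. If the approximation is of finite type, its denominators are bounded, and the lifted sections contradict unique factorization in a power series ring.

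Section \ref{S:setup} contains the definitions and a necessary condition for a trivial extension to be finitely approximable. From this condition we derive Theorem \ref{ThmA} in Section \ref{S:coherent}. Section \ref{S:noetherian} is devoted to Theorem \ref{ThmB}. In Section \ref{S:henselian} we record a positive consequence of Popescu's theorem for henselian G-rings, and observe that our example shows its hypothesis on the formal fibres of the target to be indispensable.

\section{Setup and preliminary results}\label{S:setup}
All rings and algebras are commutative and unital. An $A$-algebra is \textit{finitely approximable} if it is isomorphic to a direct limit of flat $A$-algebras of finite presentation. The transition maps are arbitrary. We study the following property of a ring $A$:
\begin{enumerate}
    \item[$\GL$] Every flat $A$-algebra is finitely approximable.
\end{enumerate}
We always test finite approximability by the usual factorization criterion.

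\begin{lem}[{\cite[Tag 07C3]{SP}}]\label{criterion}
An $A$-algebra $B$ is finitely approximable if and only if every $A$-algebra homomorphism $C \to B$ with $C$ finitely presented factors through a flat finitely presented $A$-algebra.
\end{lem}

In particular, finitely approximable algebras are closed under direct limits. It is clear from the definition that they are preserved by base change. Since a flat algebra over a localization of $A$ is flat over $A$, the property $\GL$ passes from $A$ to its localizations.

\subsection{Trivial extensions}
For a module $M$ over a ring $S$, we write $S \ltimes M$ for the ring $S \oplus M$ in which $M$ is an ideal of square zero. The next lemma passes from algebras to modules by restricting scalars to $S$. Restriction along a trivial extension is also used to transfer the Govorov--Lazard property in \cite[Theorem 4.3]{DHL}, there between two classes of modules.

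\begin{lem}\label{trivial}
Let $S$ be a finitely presented $A$-algebra and $M$ an $S$-module such that $S \ltimes M$ is finitely approximable over $A$. Then every $S$-linear map $f \colon N \to M$ with $N$ finitely presented has an $S$-linear factorization
$$N \xrightarrow{\ g\ } D \xrightarrow{\ h\ } M$$
such that $D$ is flat over $A$ and $h(D)$ is contained in a finitely generated $S$-submodule of $M$.
\end{lem}
\begin{proof}
The $A$-algebra $\Sym_S(N)$ is finitely presented, and $f$ induces an $S$-algebra homomorphism $\Sym_S(N) \to S \ltimes M$. By Lemma \ref{criterion}, it factors through a flat finitely presented $A$-algebra $D$. We view $D$ as an $S$-algebra via $\Sym_S(N)$. Let $g$ be the restriction of $\Sym_S(N) \to D$ to $N$, and let $h$ be the map $D \to S \ltimes M$ followed by the projection onto $M$. Both are $S$-linear and $hg=f$. If $(s_1,m_1),\ldots,(s_l,m_l)$ are the images of a set of $A$-algebra generators of $D$, then the image of $D$ lies in the subalgebra $S \ltimes \sum_i Sm_i$. Hence $h(D) \subseteq \sum_i Sm_i$.
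\end{proof}

\subsection{A flatness criterion}
The following well-known fact will be needed in Section \ref{S:noetherian}.

\begin{lem}\label{flatness}
Let $M$ be a module over a ring $R$ and let $t \in R$ be a non-zerodivisor on both $R$ and $M$. If $M/tM$ is flat over $R/tR$ and $M[1/t]$ is flat over $R[1/t]$, then $M$ is flat over $R$.
\end{lem}
\begin{proof}
Let $i>0$. If $tN=0$ then $\Tor_i^R(N,M) \cong \Tor_i^{R/tR}(N,M/tM)=0$. By taking extensions and direct limits, $\Tor_i^R(N,M)=0$ whenever $N[1/t]=0$. We also have $\Tor_i^R(N[1/t],M)=0$ for every $N$. The kernel and the cokernel of $N \to N[1/t]$ vanish after inverting $t$, so the long exact sequences give $\Tor_1^R(N,M)=0$.
\end{proof}

\section{Coherent rings}\label{S:coherent}
In this section we exhibit two obstructions to $\GL$, both valid over an arbitrary ring. The first is the presence of a module of infinite projective dimension.

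\begin{prop}\label{infinite-pd}
Assume that some $A$-module $E$ of infinite projective dimension has a resolution by finitely generated free modules. Then there is an $A$-algebra which is free as an $A$-module and is not finitely approximable.
\end{prop}
\begin{proof}
Let $F=(F_n,d_n)$ be such a resolution. Write $(-)^*=\Hom_A(-,A)$ and $\partial^n=d_{n+1}^* \colon F_n^* \to F_{n+1}^*$. Put
$$S=A[e]/(e^2), \qquad M=\bigoplus_{n \geq 0}F_n^*,$$
where $e$ acts on $F_n^*$ as $\partial^n$. Then $S \ltimes M$ is a free $A$-module. Suppose that it is finitely approximable.

Let $N$ be the quotient of $S \otimes_A (F_0^* \oplus F_1^*)$ by the relations $e \otimes v = 1 \otimes \partial^0(v)$ for $v \in F_0^*$. It is a finitely presented $S$-module, and the inclusions of $F_0^*$ and $F_1^*$ induce an $S$-linear map $f \colon N \to M$. Let $f=hg$ be a factorization through $D$ as in Lemma \ref{trivial}. From $g$ we obtain $A$-linear maps $g_0 \colon F_0^* \to D$ and $g_1 \colon F_1^* \to D$ with $eg_0=g_1\partial^0$. We extend them to a sequence of $A$-linear maps $g_n \colon F_n^* \to D$ such that
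\begin{equation}\label{chain}
eg_n=g_{n+1}\partial^n \quad \text{for all } n \geq 0.
\end{equation}
Assume that $n \geq 1$ and that $g_0,\ldots,g_n$ have been found. Then $eg_n\partial^{n-1}=e^2g_{n-1}=0$, so $eg_n$ is a cycle of degree $n$ in the complex $\Hom_A(F^*,D) \cong F \otimes_A D$. As $D$ is flat over $A$, this cycle is a boundary, which provides $g_{n+1}$.

Let $p_n \colon M \to F_n^*$ be the projection and put $\alpha_n=p_nhg_n \colon F_n^* \to F_n^*$. On $M$ we have $p_{n+1}e=\partial^np_n$. Using \eqref{chain} and the $S$-linearity of $h$, we get
$$\alpha_{n+1}\partial^n=p_{n+1}heg_n=p_{n+1}ehg_n=\partial^n\alpha_n.$$
Therefore the maps $\alpha_n^*$ form an endomorphism of the complex $F$. Since $\alpha_0$ is the identity, this endomorphism lifts the identity of $E$, and so it induces the identity on $\Ext_A^n(E,-)$ for every $n$. On the other hand, a finitely generated $S$-submodule of $M$ lies in a finite sum of the modules $F_n^*$. Hence $p_nh=0$, and with it $\alpha_n=0$, for all large $n$. We conclude that $\Ext_A^n(E,-)=0$ for large $n$, contrary to the assumption on $E$.
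\end{proof}

\begin{rem}
For $A=k[\varepsilon]/(\varepsilon^2)$ and $E=k$, the algebra constructed above is
$$A[e,v_0,v_1,\ldots]/(e^2,\ v_iv_j,\ ev_i-\varepsilon v_{i+1} \mid i,j \geq 0).$$
\end{rem}

The second obstruction is a regular sequence of length two. As usual, a regular sequence is required to generate a proper ideal.

\begin{prop}\label{depth-two}
Let $x,y$ be a regular sequence in $A$. Let $S=A[z]$ act on $M=A[1/x]$ so that $z$ is the multiplication by $y/x$. Then the flat $A$-algebra $S \ltimes M$ is not finitely approximable.
\end{prop}
\begin{proof}
Suppose that it is, and apply Lemma \ref{trivial} to the map $f \colon S/(xz-y) \to M$ with $f(1)=1$. The element $v_0=g(1)$ of $D$ satisfies $(xz-y)v_0=0$ and $h(v_0)=1$. By flatness, $x$ is a non-zerodivisor on $D$ and $y$ is a non-zerodivisor on $D/xD$.

If $v_n \in D$ is annihilated by $xz-y$, then $yv_n \in xD$, and so $v_n=xv_{n+1}$ for some $v_{n+1} \in D$. Cancelling $x$, we see that $v_{n+1}$ is again annihilated by $xz-y$. By induction we obtain elements $v_n$ with $x^nv_n=v_0$, so that $h(v_n)=x^{-n}$ for all $n \geq 0$.

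A finitely generated $S$-submodule of $M$ is contained in $x^{-c}A[y/x]$ for some $c$. Taking $n=c+1$ gives $1/x \in A[y/x]$. After clearing denominators, there are $m \geq 1$ and $a,b \in A$ with $x^{m-1}=ax^m+by$. As $y$ is a non-zerodivisor on $A/x^{m-1}A$, we have $b \in x^{m-1}A$. Cancelling $x^{m-1}$ yields $1 \in (x,y)$, a contradiction.
\end{proof}

Recall that a ring is \textit{semihereditary} if its finitely generated ideals are projective. The positive direction rests on the theorem of Raynaud and Gruson that a flat algebra of finite type over a domain is finitely presented, see \cite[I.3.4.7]{RG71} or \cite[Tag 053G]{SP}.

\begin{lem}\label{semihereditary}
Every semihereditary ring $A$ satisfies $\GL$.
\end{lem}
\begin{proof}
Let $C \to B$ be a homomorphism from a finitely presented $A$-algebra to a flat one, and let $J$ be its kernel. Fix $\p \in \spec A$ and let $\Sigma$ be the multiplicative set of all idempotents outside $\p$. The annihilator of any $a \in A$ is generated by an idempotent $e$. If $e \in \Sigma$ then $a$ vanishes in $\Sigma^{-1}A$. Otherwise $1-e \in \Sigma$, and $a$ becomes a non-zerodivisor. So $\Sigma^{-1}A$ is a semihereditary domain, that is, a Pr\"ufer domain.

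The algebra $\Sigma^{-1}(C/J) \subseteq \Sigma^{-1}B$ is torsion-free, hence flat, and hence finitely presented over $\Sigma^{-1}A$. Thus $\Sigma^{-1}J=\Sigma^{-1}J'$ for a finitely generated ideal $J' \subseteq J$. Since $\Sigma^{-1}A=\varinjlim_{e \in \Sigma}Ae$, it follows from \cite[IV, 11.2.6]{EGA} that $(C/J')e$ is flat over $Ae$ for some $e \in \Sigma$.

By the quasi-compactness of $\spec A$, there are orthogonal idempotents $e_1,\ldots,e_l$ with sum $1$ and finitely generated ideals $J_i \subseteq J$ such that each $(C/J_i)e_i$ is flat. Then $C \to B$ factors through the flat finitely presented algebra $C/\sum_iJ_ie_i$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{thm}\label{classification}
A coherent ring $A$ satisfies $\GL$ if and only if it is semihereditary.
\end{thm}
\begin{proof}
One implication is Lemma \ref{semihereditary}. Assume that $A$ satisfies $\GL$ and let $\p \in \spec R$, where $R=A$. The ring $A_\p$ is coherent and satisfies $\GL$. By coherence, every finitely presented $A_\p$-module has a resolution by finitely generated free modules, so it has finite projective dimension by Proposition \ref{infinite-pd}. A coherent local ring with this property is a domain in which any two elements have a greatest common divisor \cite[Corollary 6.2.10]{Gla89}. In the noetherian case, this is the factoriality of regular local rings.

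Given non-zero $a,b \in A_\p$, write $a=dx$ and $b=dy$ with $d=\gcd(a,b)$. Then $x$ and $y$ are coprime, so $y$ is a non-zerodivisor on $A_\p/xA_\p$. By Proposition \ref{depth-two}, the ideal $(x,y)$ cannot be proper. Hence one of $a,b$ divides the other, and $A_\p$ is a valuation domain. It follows that every ideal of $A$ is flat. The finitely generated ones are finitely presented by coherence, and therefore projective.
\end{proof}

\section{Noetherian algebras over polynomial rings}\label{S:noetherian}
In this section, either $Z=k[t]$ for a field $k$, or $Z=\ZZ$ and $t$ is a prime number. Let $V$ be the $t$-adic completion of $Z$ and $K=V[1/t]$ its field of fractions. Our base ring is
$$A=Z[x_1,x_2,x_3].$$

\subsection{The construction}
Fix an integer $r \geq 2$ which is invertible in the field $Z/tZ$. We embed $A$ into $Z[u]=Z[u_1,u_2,u_3]$ by $x_i=u_i^r$. Let
$$\Lambda \subseteq Z[u], \qquad \Lambda_V \subseteq V[u], \qquad \Lambda_K \subseteq K[u], \qquad T \subseteq V[[u]]$$
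be the subrings of elements involving only monomials whose degree is divisible by $r$. Similarly, let $\Lambda_1 \subseteq Z[u]$ and $T_1 \subseteq V[[u]]$ consist of the elements involving only monomials of degree congruent to $1$ modulo $r$. The modules $\Lambda$ and $\Lambda_1$ are finite free over $A$, while $T$ and $T_1$ are finite free over $V[[x_1,x_2,x_3]]$. In each case a basis is formed by the relevant monomials with all exponents less than $r$. The ring $T$ is complete and local.

Let $1,y_1,\ldots,y_m$ be the monomial basis of $\Lambda$ over $A$. For example, if $r=2$ then the $y_j$ are $u_1u_2$, $u_1u_3$, and $u_2u_3$. The field $K$ has infinite transcendence degree over the field of fractions of $Z$, so we can choose $\eta_1,\ldots,\eta_m \in tV$ algebraically independent over $Z$. Consider the polynomial ring $P=A[1/t][W_1,\ldots,W_m]$ and the $A$-algebra homomorphism
$$\rho \colon P \to \Lambda_K, \qquad W_j \mapsto y_j+\eta_j.$$
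We define
$$B=\rho^{-1}(\Lambda_V).$$
Rings obtained by such transcendental perturbations go back to Akizuki and Nagata. Deducing their noetherianity from flatness after inverting $t$, as we do next, is the method of Heinzer, Rotthaus, and Wiegand \cite{HRW21}.

\begin{prop}\label{B-properties}
We have $B[1/t]=P$ and $B/tB \cong \Lambda/t\Lambda$. The ring $B$ is a noetherian Cohen--Macaulay unique factorization domain, and it is faithfully flat over $A$.
\end{prop}
\begin{proof}
As $A[W] \subseteq B \subseteq P$, we have $B[1/t]=P$. The definition of $B$ gives $\rho^{-1}(t\Lambda_V)=tB$, so $\rho$ induces an injection $B/tB \to \Lambda_V/t\Lambda_V=\Lambda/t\Lambda$. It sends $W_j$ to $y_j$ and is therefore bijective. Now $B/tB$ and $B[1/t]$ are non-zero free modules over $A/tA$ and $A[1/t]$, respectively. By Lemma \ref{flatness}, $B$ is flat over $A$, and it is faithfully flat since all its fibres are non-zero.

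Next, we show that $\rho \colon P \to \Lambda_K$ is flat. It factors through the finite free extension $P \subseteq \Lambda[1/t][W]$. In the variables $X_j=W_j-y_j$, the remaining map is
$$\Lambda \otimes_Z Z[1/t][X_1,\ldots,X_m] \to \Lambda \otimes_Z K, \qquad X_j \mapsto \eta_j.$$
By the choice of the $\eta_j$, this is a base change of an embedding of a domain into a field, so it is flat.

Another application of Lemma \ref{flatness} shows that $B \to \Lambda_V$ is flat. Every prime of $B$ containing $t$ is contracted from $\Lambda_V$, and every other prime is contracted from $P$. Thus the noetherian ring $\Lambda_V \times P$ is faithfully flat over $B$, and so $B$ is noetherian. The rings $B/tB$ and $B[1/t]$ are Cohen--Macaulay, hence so is $B$. Finally, $t$ is a prime element of $B$ and $B[1/t]$ is factorial, so $B$ is factorial by Nagata's criterion.
\end{proof}

\subsection{Lifting a line bundle}
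The following lemma is where the flatness of an approximation is used. Its third step is a special case of the Mittag-Leffler argument underlying Grothendieck's local Lefschetz theorems \cite[Expos\'e IX]{SGA2}; we include the details.

\begin{lem}\label{lifting}
Let $D$ be a noetherian flat $A$-algebra with $t$-adic completion $\widehat{D}$. Let $\sigma \colon \Lambda \to D/tD$ and $\varphi \colon D \to T$ be $A$-algebra homomorphisms such that the composite $\Lambda \to D/tD \to T/tT$ is the natural map. Let $\widehat{\varphi} \colon \widehat{D} \to T$ be the extension of $\varphi$. Then there are an integer $c \geq 0$ and elements $s_i \in T_1$ and $a_{ij} \in \widehat{D}$, where $i,j \in \{1,2\}$, such that
$$s_i \equiv x_i^cu_i \pmod{tT_1}, \qquad \widehat{\varphi}(a_{ij})=s_is_j^{r-1}, \qquad a_{11}a_{22}=a_{12}a_{21}.$$
\end{lem}
\begin{proof}
Let $U \subseteq \spec A$ be the complement of the zero locus of $x_1,x_2,x_3$. These elements form a regular sequence on $A/t^nA$, so the local cohomology of $A/t^nA$ with support in their zero locus vanishes in degrees at most two. Hence
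\begin{equation}\label{hartogs}
H^0(U,G)=G \text{ and } H^1(U,G)=0 \quad \text{for every flat $A/t^nA$-module } G.
\end{equation}
For $n \geq 1$, put $D_n=D/t^nD$ and let $U_n$ be the preimage of $U$ in $\spec D_n$. The schemes $U_n$ share their underlying space, and $U_n$ is covered by the three affine schemes $\spec D_n[1/x_i]$.

\textit{Step 1: the line bundles.} The element $u_j/u_i=u_ju_i^{r-1}/x_i$ of $\Lambda[1/x_ix_j]$ is an $r$-th root of the unit $x_j/x_i$. In $D_n$, the element $t$ is nilpotent and $r$ is invertible. So there is a unique $\gamma_{ij} \in D_n[1/x_ix_j]$ which lifts $\sigma(u_j/u_i)$ and satisfies $\gamma_{ij}^r=x_j/x_i$. By uniqueness, these elements are compatible as $n$ varies and satisfy $\gamma_{ij}\gamma_{jl}=\gamma_{il}$. They define a line bundle $\Lcal_n$ on $U_n$ with a basis $e_i$ over $\spec D_n[1/x_i]$ such that $e_j=\gamma_{ij}e_i$. The rule $e_i^{\otimes r} \mapsto x_i$ defines isomorphisms
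$$\mu \colon \Lcal_n^{\otimes r} \to \Ocal_{U_n},$$
compatible as $n$ varies. The bundle $\Lcal_1$ is the pullback of $\Lambda_1$ along $\sigma$, with $e_i$ corresponding to $u_i$. In particular, each $u_i$ defines a global section of $\Lcal_1$.

\textit{Step 2: the $D$-module $H=H^1(U_1,\Lcal_1)$ is finitely generated.} As $U_1$ is noetherian and quasi-affine, the dual of $\Lcal_1$ has a presentation by free sheaves of finite rank. Dualizing it, we get an exact sequence
$$0 \to \Lcal_1 \to \Ocal_{U_1}^{\,a} \to \Kcal \to 0$$
in which $\Kcal$ is a subsheaf of some $\Ocal_{U_1}^{\,a'}$. By \eqref{hartogs}, $H$ is a quotient of $H^0(U_1,\Kcal)$, and the latter is a submodule of $D_1^{a'}$. This proves the claim. Moreover, $H[1/x_i]$ is the first cohomology of $\Lcal_1$ on an affine scheme, so it vanishes. Hence there is $b \geq 0$ with $x_1^bH=x_2^bH=0$.

\textit{Step 3: lifting sections.} Write $\Gamma_n=H^0(U_n,\Lcal_n)$. Since $t$ is a non-zerodivisor on $D$, there are exact sequences
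$$0 \to \Lcal_1 \xrightarrow{\ t^n\ } \Lcal_{n+1} \to \Lcal_n \to 0.$$
Let $\delta_n \colon \Gamma_n \to H$ be the connecting map, whose kernel consists of the sections that lift to $\Gamma_{n+1}$. Multiplication by $t$ on the second and third terms, together with the identity of $\Lcal_1$, maps the $n$-th sequence to the $(n+1)$-st. Hence $\delta_{n+1}(ts)=\delta_n(s)$ for $s \in \Gamma_n$. The images of the maps $\delta_n$ thus form an ascending chain of submodules of $H$. By Step 2, the chain is constant from some index $n_0 \geq 1$ on.

Put $c=bn_0$ and fix $i \in \{1,2\}$. As $x_i^bH=0$, every element of $x_i^b\Gamma_n$ lifts to $\Gamma_{n+1}$. Therefore $x_i^cu_i \in \Gamma_1$ lifts to some $s^{(n_0+1)} \in \Gamma_{n_0+1}$. Given $s^{(n)} \in \Gamma_n$ with $n>n_0$, choose $s' \in \Gamma_{n_0}$ such that $\delta_{n_0}(s')=\delta_n(s^{(n)})$. Then $s^{(n)}-t^{n-n_0}s'$ is in the kernel of $\delta_n$, so it lifts to some $s^{(n+1)} \in \Gamma_{n+1}$. The sections $s^{(n+1)}$ and $s^{(n)}$ have the same image in $\Gamma_{n-n_0}$. Consequently, the image of $s^{(n)}$ in $\Gamma_l$ does not depend on $n \geq l+n_0$. These images define an element $\tilde{s}_i \in \varprojlim_l \Gamma_l$ whose component in $\Gamma_1$ is $x_i^cu_i$.

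\textit{Step 4: conclusion.} By \eqref{hartogs}, we have $\varprojlim_n H^0(U_n,\Ocal_{U_n})=\widehat{D}$. So we can put
$$a_{ij}=\mu\bigl(\tilde{s}_i \otimes \tilde{s}_j^{\otimes (r-1)}\bigr) \in \widehat{D}.$$
The relation $a_{11}a_{22}=a_{12}a_{21}$ is immediate in each local basis of $\Lcal_n$.

The image of $\gamma_{ij}$ in $(T/t^nT)[1/x_ix_j]$ is an $r$-th root of $x_j/x_i$ congruent to $u_j/u_i$ modulo $t$, so it equals $u_j/u_i$. The rule $e_i \mapsto u_i$ therefore defines compatible $\varphi$-semilinear maps
$$\Gamma_n \to H^0(U,T_1/t^nT_1)=T_1/t^nT_1,$$
where the equality is again \eqref{hartogs}. Since $u_i^r=x_i$, these maps carry $\mu$ to the multiplication in $V[[u]]/(t^n)$. The images $s_i \in T_1$ of the elements $\tilde{s}_i$ have the required properties.
\end{proof}

\begin{lem}\label{coprime}
The elements $s_1,s_2$ of Lemma \ref{lifting} are non-zero and coprime in $K[[u]]$.
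\end{lem}
\begin{proof}
The ideal $(t,s_1,s_2,u_3)=(t,u_1^{rc+1},u_2^{rc+1},u_3)$ is primary to the maximal ideal of $V[[u]]$, so $V[[u]]/(s_1,s_2,u_3)$ has dimension at most one. The prime $\q=(u_1,u_2,u_3)$ contains $T_1$, and $V[[u]]/\q=V$ has dimension one. Hence $\q$ is minimal over $(s_1,s_2,u_3)$. It follows that $s_1,s_2,u_3$ is a system of parameters of $K[[u]]$, which is the completion of $V[[u]]_\q$. In particular, $s_1$ and $s_2$ are non-zero and have no common prime factor.
\end{proof}

\subsection{Bounded denominators}
Let $\n$ be the preimage in $B$ of the maximal ideal of $T$ under $\rho \colon B \to \Lambda_V \subseteq T$. It is a maximal ideal with residue field $Z/tZ$. Let $B^h$ be the henselization of $B_\n$. As $T$ is complete, $\rho$ extends uniquely to a local homomorphism $B^h \to T$, which we denote by $\rho$ as well.

Let $f_1,\ldots,f_l$ generate the kernel of the surjection $A[W] \to \Lambda$ given by $W_j \mapsto y_j$. Since the $\eta_j$ belong to $tV$, we have $\rho(f_i) \in t\Lambda_V$. Therefore
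$$C=A[W_1,\ldots,W_m,f_1/t,\ldots,f_l/t]$$
is a finitely generated subalgebra of $B$, and $y_j \mapsto W_j$ defines an $A$-algebra homomorphism $\Lambda \to C/tC$.

\begin{thm}\label{counterexample}
The homomorphism $C \to B^h$ does not factor through a flat $A$-algebra of finite type. Consequently, none of the flat noetherian $A$-algebras $B$, $B_\n$, and $B^h$ is finitely approximable.
\end{thm}
\begin{proof}
We first factor $\rho \colon B^h \to K[[u]]$ through a union of regular local rings. Let $K[[x,Y]]$ be the power series ring in $x_1,x_2,x_3,Y_1,\ldots,Y_m$, and let
$$\pi \colon K[[x,Y]] \to K[[u]]$$
be the substitution $x_i \mapsto u_i^r$, $Y_j \mapsto y_j$. It preserves constant terms, and the order of every non-zero element of its image is divisible by $r$. For $N \geq 0$, consider the subrings
$$R_N=V[[x/t^N,Y/t^N]] \subseteq K[[x,Y]], \qquad R'_N=V[[u/t^N]] \subseteq K[[u]].$$
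They consist of the series whose coefficients in each degree $d$ lie in $t^{-Nd}V$. They are complete regular local rings. As $\pi$ sends monomials to monomials and does not lower degrees, we have $\pi(R_N) \subseteq R'_N$. The unions $R=\bigcup_N R_N$ and $R'=\bigcup_N R'_N$ are henselian local rings. In both of them, an element is a unit exactly when its constant term is a unit of $V$.

Let $\theta \colon P \to K[x,Y]$ be the $A$-algebra homomorphism with $\theta(W_j)=Y_j+\eta_j$, so that $\pi\theta=\rho$. For $b \in B$, the polynomial $\theta(b)$ has the same constant term as $\rho(b) \in V[u]$. Hence $\theta(b) \in R$, and $\theta(b)$ is a unit of $R$ exactly when $b \notin \n$. Thus $\theta$ extends to a local homomorphism $\theta \colon B^h \to R$. The local homomorphisms $\pi\theta$ and $\rho$ from $B^h$ to $R'$ agree on $B_\n$, so they are equal by the universal property of the henselization.

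Suppose now that there is a factorization $C \to D \xrightarrow{\beta} B^h$ with $D$ flat and of finite type over $A$. Lemma \ref{lifting} applies to $\varphi=\rho\beta$ and to the composite $\sigma \colon \Lambda \to C/tC \to D/tD$. Let $s_i$ and $a_{ij}$ be the elements it provides.

Since $D$ is of finite type, $\theta\beta(D) \subseteq R_N$ for some $N$. The ring $R_N$ is $t$-adically complete, so $\theta\beta$ extends to a homomorphism $\psi \colon \widehat{D} \to R_N$. The maps $\pi\psi$ and $\widehat{\varphi}$ from $\widehat{D}$ to $R'_N$ agree on $D$. As $\widehat{D}=D+t^n\widehat{D}$ for all $n$ and $R'_N$ is $t$-adically separated, they coincide. Thus the elements $b_{ij}=\psi(a_{ij})$ satisfy
$$b_{11}b_{22}=b_{12}b_{21}, \qquad \pi(b_{ij})=s_is_j^{r-1}.$$

In the factorial ring $R_N$ we can therefore write $b_{11}=vw$, where $v$ divides $b_{12}$ and $w$ divides $b_{21}$. Then in $K[[u]]$, the element $\pi(v)$ divides both $s_1^r$ and $s_1s_2^{r-1}$, so it divides $s_1$ by Lemma \ref{coprime}. Likewise, $\pi(w)$ divides both $s_1^r$ and $s_2s_1^{r-1}$, so it divides $s_1^{r-1}$. As $\pi(v)\pi(w)=s_1^r$, the series $\pi(v)$ and $s_1$ have the same order. But the order of $\pi(v)$ is divisible by $r$, while the order of $s_1 \in T_1$ is congruent to $1$ modulo $r$. This contradiction proves the first claim, and the second follows from Lemma \ref{criterion}.
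\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
For $A=Z[x_1,x_2,x_3]$, combine Proposition \ref{B-properties} and Theorem \ref{counterexample}. Over $A[z_1,\ldots,z_e]$, take $B[z_1,\ldots,z_e]$. If this algebra were finitely approximable, then so would be its base change $B$ along $z_i \mapsto 0$.
\end{proof}

\section{Henselian G-rings}\label{S:henselian}
Recall that a homomorphism of noetherian rings is \textit{regular} if it is flat with geometrically regular fibres, and that a noetherian ring is a \textit{G-ring} if the completion maps of all its local rings are regular. To locate the source of the failure in Theorem \ref{counterexample}, we record what Popescu's theorem does give for flat homomorphisms. The arguments of this section are standard. We call a complex \textit{acyclic} if its homology vanishes in positive degrees.

\begin{lem}\label{quotient}
Let $A \to Q$ be a regular local homomorphism of noetherian local rings, and let $B \neq 0$ be a quotient ring of $Q$ which is flat over $A$. Then $B$ is finitely approximable.
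\end{lem}
\begin{proof}
We write a bar for the reduction modulo the maximal ideal of $A$. Let $F$ be the minimal free resolution of $B$ over $Q$. By flatness, $\overline{F}$ is the minimal free resolution of $\overline{B}$ over the regular local ring $\overline{Q}$, so $F$ has finite length. By Popescu's theorem \cite{Pop86}, \cite[Tag 07GC]{SP}, we have $Q=\varinjlim Q_i$, where each $Q_i$ is a local ring of a smooth $A$-algebra and all the maps are local. For large $i$, the complex $F$ descends to compatible complexes $F^{(i)}$ of finite free $Q_i$-modules with $F^{(i)}_0=Q_i$. Then $B$ is the direct limit of the quotient rings $B_i=H_0(F^{(i)})$ of $Q_i$.

By \cite[Theorem 1.1]{AFH94}, the map from $\overline{Q}_i$ to the completion of $\overline{Q}$ is the composite of a flat local homomorphism $\overline{Q}_i \to Q'$ with regular closed fibre and a surjection. The ring $Q'$ is regular, so the kernel of the surjection is generated by a regular sequence. The complex $\overline{F^{(i)}} \otimes Q'$ is acyclic modulo this sequence, hence acyclic by Nakayama's lemma. By faithful flatness $\overline{F^{(i)}}$ is acyclic, and then $B_i$ is flat over $A$ by \cite[Tag 00MI]{SP}. Being a flat local ring of a finite type algebra, $B_i$ is finitely approximable by the openness of the flat locus \cite[IV, 11.1.1]{EGA}. The same then holds for $B=\varinjlim B_i$.
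\end{proof}

\begin{prop}\label{henselian}
Let $A \to B$ be a flat homomorphism of G-rings, with $B$ henselian local. Let $\p$ be the contraction to $A$ of the maximal ideal of $B$, and assume that the residue field $\ell$ of $B$ is separable over $k(\p)$. Then $B$ is finitely approximable.
\end{prop}
\begin{proof}
A flat finitely presented $A_\p$-algebra is finitely approximable over $A$ by \cite[IV, 11.2.6]{EGA}, so we may assume $A=A_\p$. There is a complete noetherian local $A$-algebra $Q_0$ which is flat with closed fibre $\ell$, and by separability it is formally smooth over $A$, see \cite[$0_{\mathrm{III}}$, 10.3.1 and $0_{\mathrm{IV}}$, 19.7.1]{EGA}. Hence the completion $\widehat{B}$ is a quotient of some $Q=Q_0[[z_1,\ldots,z_e]]$ as an $A$-algebra. A formally smooth local homomorphism of noetherian local rings whose source is a G-ring is regular by Andr\'e's theorem \cite{And74}. Thus $\widehat{B}$ is finitely approximable by Lemma \ref{quotient}.

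Given $C \to B$ with $C$ finitely presented, we obtain a factorization $C \to D \to \widehat{B}$ with $D$ flat and finitely presented over $A$. The finitely presented $B$-algebra $D \otimes_C B$ maps to $\widehat{B}$. By Artin approximation for henselian local G-rings \cite[Tag 07QY]{SP}, it also admits a $B$-algebra homomorphism to $B$. So $C \to B$ factors through $D$.
\end{proof}

\begin{rem}
Neither of the two G-ring hypotheses in Proposition \ref{henselian} can be omitted, even if the residue field extension is trivial. For the source, this is Gabber's example \cite{Gab96}. For the target, it is shown by the algebra $B^h$ of Theorem \ref{counterexample}.
\end{rem}

Our results do not decide the case in which both rings are excellent but the target is not henselian local.

\begin{quest}
Let $A \to B$ be a flat homomorphism between excellent rings. Is $B$ finitely approximable over $A$?
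\end{quest}

\end{document}
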